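\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem (Cheong and Lee)}
\DeclareMathOperator{\conv}{conv}

\title{Thin Cubic Arcs Have Unbounded Hadwiger Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheong and Lee proved that for every $n$ some planar topological disk is
touched by $n$ pairwise non-overlapping translates of itself. We give a
half-page proof. The disk is a thin band along the curve $y=x^3$,
$|x|\le 1$, and the verification is one polynomial identity and one line
of inequalities. The disk has only two pockets, so it also answers a
question of L\'angi in the negative.
\end{abstract}

\section{Introduction}

A \emph{disk}, or Jordan region, is a subset of the plane homeomorphic to
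the closed unit disk. Two disks \emph{touch} if they intersect but have
disjoint interiors. The \emph{Hadwiger number} $H(A)$ of a disk $A$ is the
largest number of translates of $A$ that touch $A$ and have pairwise
disjoint interiors. The \emph{pockets} of $A$ are the connected components
of $(\conv A)\setminus A$.

\paragraph{Previous results.}
Every disk has $H\ge6$ \cite{HLS}, and convex disks have $H\in\{6,8\}$
\cite{G}. For star-shaped disks A.~Bezdek \cite{B} proved $H\le75$, and
L\'angi \cite{L} improved this to $35$. A.~Bezdek, K.~Kuperberg and
W.~Kuperberg \cite[Problem~6.1]{BKK} asked whether $H$ is bounded over all
disks. Cheong and Lee \cite{CL} showed that it is not.

\begin{known}
For every $n\ge1$ there are a disk $A_0$ and translates $A_1,\dots,A_n$
of $A_0$, each touching $A_0$, such that $A_0,\dots,A_n$ have pairwise
disjoint interiors.
\end{known}

Theirs is the only earlier proof that I know. Its disks are staircase
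polygons $D_n^m$, where $m\ge n$, with $2^{n+2}$ vertices and with step
heights given by the ruler sequence $1,2,1,3,1,2,1,4,\dots$\,. The proof
uses an inductive lemma on sums of consecutive terms of this sequence, a
recursive decomposition of the staircase, a lemma on shifted staircases,
and a separate analysis of the contacts.

L\'angi \cite[Theorem~2]{L} later proved that $H\in\{6,8\}$ for every disk
with at most one pocket. He noted that the number of pockets of $D_n^m$
grows with $n$, and asked whether, for each $k$, the Hadwiger number is
bounded on disks with at most $k$ pockets \cite[Question~2]{L}.

\paragraph{What is new.}
We give a much shorter proof of the following stronger statement.

\begin{theorem}\label{main}
For every $n\ge1$ and all sufficiently small $\varepsilon>0$, the disk
\[
 A_0=\{(x,y): -1\le x\le1,\ \ x^3\le y\le x^3+\varepsilon\}
\]
has $n$ pairwise disjoint translates, each meeting $A_0$ in exactly one
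point.
\end{theorem}

Sets with only one common point have disjoint interiors, so this implies
the theorem of Cheong and Lee. The whole proof is in
Section~\ref{sec:proof}. It uses no induction, recursion, case distinction
or cited result.

The rest of the paper is not needed for that proof.
Section~\ref{sec:more} shows that $A_0$ has two pockets, which answers
L\'angi's question, and that $A_0$ can be replaced by a polygon with
$4n+4$ vertices. Cheong and Lee word their numbered theorem in terms of
their own examples $D_n^m$. To cover that form as well, the appendix gives
a short direct proof of it for all $m\ge n\ge2$.

\paragraph{The idea.}
A centrally symmetric set, reflected in one of its points, becomes a
translate of itself. This is the classical way to obtain touching
translates of a symmetric convex body. We apply it to the cubic arc, at
points that approach an end of the arc geometrically. Geometrically
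shrinking overlaps at one end are also a feature of the arrangement
in~\cite{CL}.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Translating the arc $y=x^3$, $|x|\le1$, by the vector $(2t,2t^3)$ gives the
graph of
\begin{equation}\label{one}
 f_t(x)=(x-2t)^3+2t^3=x^3-6t(x-t)^2,\qquad x\in I_t=[2t-1,\,2t+1].
\end{equation}
Subtracting two of these expressions gives
\begin{equation}\label{two}
 f_t(x)-f_s(x)=6(t-s)\bigl(st-(x-s-t)^2\bigr).
\end{equation}

Put $t_i=1-4^{-i}$. We claim that the graphs of $f_{t_1},\dots,f_{t_n}$
are pairwise disjoint. Let $s=t_i$ and $t=t_j$ with $i<j$, and put
$b=1-t$. Then $0<b<s$, and $s+3b\le t$ because $1-s\ge4b$. For $x$ in
$I_s\cap I_t=[2t-1,\,2s+1]$ we have $|x-s-t|\le s+b$. Hence
\[
 (x-s-t)^2\le(s+b)^2<s(s+3b)\le st .
\]
So $f_t(x)>f_s(x)$ by \eqref{two}, which proves the claim.

These $n$ graphs are compact, so their pairwise distances are positive.
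Let $\varepsilon>0$ be smaller than all these distances. The set $A_0$ is
a disk, being the image of a rectangle under the homeomorphism
$(x,y)\mapsto(x,y+x^3)$. For $1\le i\le n$ put
\[
 A_i=A_0+(2t_i,\,2t_i^3-\varepsilon)
    =\{(x,y): x\in I_{t_i},\ \ f_{t_i}(x)-\varepsilon\le y\le f_{t_i}(x)\}.
\]
By the choice of $\varepsilon$, the sets $A_1,\dots,A_n$ are pairwise
disjoint. By \eqref{one}, a point $(x,y)$ of $A_0\cap A_i$ satisfies
\[
 x^3\le y\le x^3-6t_i(x-t_i)^2,
\]
so it must be $(t_i,t_i^3)$. This point does lie in both sets, since
$0<t_i<1$. \qed

\section{Two consequences of the construction}\label{sec:more}

\begin{corollary}
The Hadwiger number is unbounded on centrally symmetric disks with exactly
two pockets. Thus L\'angi's question has a negative answer for every
$k\ge2$.
\end{corollary}

\begin{proof}
The disk $A_0$ is symmetric about $(0,\varepsilon/2)$. Let
$h(x)=(3x-1)/4$ on $[-1,\frac12]$ and $h(x)=x^3$ on $[\frac12,1]$. This
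function is convex, and $h(x)\le x^3$ because
\[
 x^3-\tfrac14(3x-1)=(x+1)(x-\tfrac12)^2 .
\]
So $K=\{(x,y):|x|\le1,\ h(x)\le y\le\varepsilon-h(-x)\}$ is convex and
contains $A_0$. Its lower and upper boundaries consist of points of $A_0$
and segments between such points, so $K=\conv A_0$. The set
$K\setminus A_0$ is the union of the connected set
\[
 \{(x,y): -1<x<\tfrac12,\ \ h(x)\le y<x^3\}
\]
and its reflection in $(0,\varepsilon/2)$. The sign of $y-x^3$ separates
these two sets.
\end{proof}

By L\'angi's theorem on disks with at most one pocket, the number two is
best possible. Next we show that the curved boundary is not essential.

\begin{proposition}
For every $n\ge1$ there is a simple polygon with $4n+4$ vertices that has
$n$ pairwise disjoint translates, each meeting it in exactly one point.
\end{proposition}

\begin{proof}
Let $g$ be the piecewise linear interpolant of $x^3$ at the $2n+2$ nodes
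$\pm t_1,\dots,\pm t_n,\pm1$. It is odd, and on $[0,1]$ it is convex and
at least $x^3$. Put $g_t(x)=g(x-2t)+2t^3$ for $x\in I_t$. We check the two
properties used in the last paragraph of Section~\ref{sec:proof}.

First let $t=t_i$ and $x\in I_0\cap I_t$. Both $x$ and $2t-x$ lie in
$[0,1]$, so
\[
 g(x)-g_t(x)=g(x)+g(2t-x)-2t^3\ge x^3-f_t(x)=6t(x-t)^2 ,
\]
with equality at $x=t$.

Next let $s=t_i<t=t_j$ and $x\in I_s\cap I_t$. Put $d=t-s<\frac14$ and
$u=x-s-t$, so that $|u|\le1-d$. The function $\varphi(u)=g(u+d)-g(u-d)$ is
even. It is nondecreasing for $u\ge0$, where its derivative is
$g'(u+d)-g'(|u-d|)\ge0$ except at finitely many points. Hence
$\varphi(u)\le\varphi(1-d)\le1-(1-2d)^3$, and
\[
 g_t(x)-g_s(x)=2(t^3-s^3)-\varphi(u)\ge f_t(2s+1)-f_s(2s+1)>0 .
\]

The last paragraph of Section~\ref{sec:proof} now applies to the polygon
$\{(x,y):|x|\le1,\ g(x)\le y\le g(x)+\varepsilon\}$.
\end{proof}

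\appendix
\section{The staircases of Cheong and Lee}

The shapes and their placement in this appendix are those of \cite{CL}.
Only the verification is new: a sum of floors, as in Legendre's formula,
replaces the induction and the recursive decomposition.

Let $s_j$ be the number of integers $l\ge0$ with $2^l\mid j$, and let
$y_i=s_1+\dots+s_{i-1}$. By definition, $D_n^m$ is the union of the
rectangles
\[
 [(i-1)m,\,im]\times[y_i,\,y_i+1]\quad(1\le i\le2^n),\qquad
 [im-1,\,im]\times[y_i+1,\,y_{i+1}+1]\quad(1\le i<2^n).
\]

\begin{theorem}[{\cite[Theorem~1]{CL}}]
For all integers $m\ge n\ge2$ there are translates $A_0,\dots,A_n$ of
$D_n^m$ with pairwise disjoint interiors such that $A_0$ touches each of
$A_1,\dots,A_n$.
\end{theorem}

\begin{proof}
For integers $x\ge0$ put
\[
 F(x)=\sum_{l\ge0}\Bigl\lfloor\frac{x}{m2^l}\Bigr\rfloor
     =s_1+\dots+s_{\lfloor x/m\rfloor}.
\]
Each floor term, and hence $F$, is nondecreasing and satisfies
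\begin{equation}\label{super}
 F(a+x)\ge F(a)+F(x),\qquad
 \text{with equality if $m2^k\mid a$ and $x<m2^k$.}
\end{equation}
(For the equality: if $l\le k$, then $m2^l\mid a$. If $l>k$, then neither
$(0,x]$ nor $(a,a+x]$ contains a multiple of $m2^l$.)

Let $W=m2^n$. The set $D_n^m$ is the union of the \emph{columns}
\[
 [c,c+1]\times\bigl[F(c),\ F(\min\{c+1,W-1\})+1\bigr],
 \qquad c=0,\dots,W-1 .
\]
Put $a_k=W-m2^k$ and
\[
 A_0=D_n^m,\qquad A_k=D_n^m+\bigl(a_k+n-k,\ F(a_k)+k+1\bigr)
 \quad(1\le k\le n).
\]
The shifts are integral, so it suffices to compare columns in the same
vertical strip.

\emph{$A_j$ and $A_k$, for $1\le j<k$.} Put $a=a_j-a_k<m2^k$ and
$d=k-j\ge1$. By \eqref{super}, $A_j=A_k+(a+d,\,F(a)-d)$. Use coordinates
in which $A_k=D_n^m$. The top of column $c$ of $A_j$ has height at most
\[
 F(c+1)+1+F(a)-d\le F(c+1+a)\le F(c+a+d).
\]
The right side is the height of the bottom of the column of $A_k$ in the
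same strip, if there is one. So the interiors are disjoint.

\emph{$A_k$ and $A_0$.} Column $c$ of $A_k$ shares its strip with a column
of $A_0$ exactly when $c+n-k<m2^k$. By \eqref{super}, the top of the latter
column has height $F(a_k)+F(z)+1$, where $z=\min\{c+n-k+1,\ m2^k-1\}$. The
bottom of the former is higher than this by
\[
 k-\bigl(F(z)-F(c)\bigr).
\]
We have $c\le z\le c+m$ and $z<m2^k$. So only the $k$ terms with $l<k$
contribute to $F(z)-F(c)$, and each contributes at most $1$. The gap is
therefore nonnegative, and the interiors are disjoint. Finally take
$c=m2^{k-1}-1$, which is allowed because $n-k<m$. Then $c<m2^{k-1}\le z$,
so all $k$ terms contribute $1$. The gap is zero, and $A_k$ touches $A_0$.
\end{proof}

\end{document}
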